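\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\din}{d^{\mathsf{in}}}
\newcommand{\dout}{d^{\mathsf{out}}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\title{On Partitioning the Edges of an Infinite Bidirected Graph into Closed Trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nash-Williams \cite{NW} characterized the infinite graphs whose edges can be partitioned into cycles, and Jo\'o \cite{Joo}, confirming a conjecture of Thomassen, did the same for digraphs. We extend both theorems to bidirected graphs of any cardinality, where the cut condition has to be replaced by a condition of Tutte type. The proof rests on a necessary and sufficient condition for a family of elements of an arbitrary abelian group to have a partition into finite zero-sum sets. This condition also yields the oriented matroid theorem of Bowler and Jo\'o and a version of Jo\'o's theorem for real weights. Finally, we prove that no cut condition exists for mixed graphs, nor for properly coloured trails with three colours.
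\end{abstract}

\section{Introduction}

An infinite graph may have all degrees even and still contain no cycle. Nash-Williams showed that the right thing to look at is the parity of the cuts.

\begin{thm}[Nash-Williams \cite{NW}]\label{thm:NW}
The edges of a graph can be partitioned into cycles exactly when no finite cut has an odd number of edges.
\end{thm}

Shorter proofs are due to Soukup \cite{Soukup} and Thomassen \cite{Thomassen}. The directed version was claimed in \cite{NW}, conjectured in \cite{Thomassen} and proved by Jo\'o.

\begin{thm}[Jo\'o \cite{Joo}]\label{thm:Joo}
The edges of a digraph can be partitioned into directed cycles exactly when every vertex set is entered by as many edges as leave it, in the sense of cardinality.
\end{thm}

The known extensions concern matroids. Komj\'ath, Milner and Polat \cite{KMP} generalized Theorem~\ref{thm:NW} to a compactness theorem for finitary matroids. Bowler and Jo\'o \cite[Theorem 6.1]{BJ} generalized Theorem~\ref{thm:Joo}: a finitary binary oriented matroid has a partition into directed circuits if and only if each signed cocircuit has equally many positive and negative elements.

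Our first result contains Theorems~\ref{thm:NW} and~\ref{thm:Joo} together, and it lies outside the binary setting. In a \textbf{bidirected graph} $B=(V,E)$ each edge consists of two half-edges, and each half-edge $h$ has a sign $\sigma(h)=\pm1$. A trail is \textbf{directed} if it arrives and leaves with opposite signs whenever it passes through a vertex. A digraph is a bidirected graph with sign $+1$ at the heads and $-1$ at the tails. A graph with red and blue edges is also one: give sign $+1$ to both halves of each red edge and $-1$ to both halves of each blue edge. Its directed trails are the alternating ones.

A \textbf{potential} is a function $f:V\to\{-1,0,1\}$. A half-edge $h$ at $v$ is \textbf{ingoing} if $\sigma(h)f(v)=1$ and \textbf{outgoing} if $\sigma(h)f(v)=-1$. The \textbf{$\bm f$-pieces} are the classes of the finest partition of $E$ that keeps together any two edges with a common end in $f^{-1}(0)$. Let $\bm{i(K)}$ and $\bm{o(K)}$ be the numbers of ingoing and outgoing half-edges in a piece $K$. We put $\half{\kappa}:=\kappa$ for infinite $\kappa$.

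\begin{thm}\label{thm:main}
The edges of a bidirected graph can be partitioned into closed directed trails if and only if no finite cut has odd size and, for every potential $f$,
\begin{equation}\label{eq:main}
\sum_K\left\lfloor\frac{i(K)}2\right\rfloor=\sum_K\left\lfloor\frac{o(K)}2\right\rfloor,
\end{equation}
where the cardinal sums run over the $f$-pieces.
\end{thm}

If $B$ is a digraph and $f$ is $1$ on $X$ and $-1$ elsewhere, then \eqref{eq:main} is the condition of Theorem~\ref{thm:Joo} for $X$. In general both the value $0$ and the rounding are needed. Join a vertex $v$ to each of $w_0,w_1,\dots$ by three red edges and one blue edge, and put one red loop and two blue loops at each $w_n$. There is no odd cut, every vertex has equal red and blue degree, and \eqref{eq:main} holds for all nowhere-zero $f$. But for the indicator function of $v$ the two sides are $\aleph_0$ and $0$.

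The uncountable part of the proof does not use graphs at all. It gives the following theorem, which has no hypothesis on the group or on the family.

\begin{thm}\label{thm:group}
Let $(g_e:e\in E)$ be a family of elements of an abelian group $A$. Then $E$ can be partitioned into finite sets of sum $0$ if and only if
\begin{enumerate}
\item[\rm(i)] every finite subset of $E$ is contained in a finite set of sum $0$, and
\item[\rm(ii)] for every nonzero $a\in A$ and every uncountable cardinal $\lambda$, if there are $\lambda$ pairwise disjoint finite sets of sum $a$, then there are $\lambda$ pairwise disjoint finite sets of sum $-a$.
\end{enumerate}
\end{thm}

In Section~\ref{sec:cons} we derive the theorem of Bowler and Jo\'o from Theorem~\ref{thm:group} and their Farkas lemma. We also derive a weighted version of Theorem~\ref{thm:Joo}. For $w:E\to(0,\infty)$ and $F\subseteq E$, let $\bm{w(F)}$ be $\sum_{e\in F}w(e)$ if this is finite, and the cardinal $|F|$ otherwise.

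\begin{thm}\label{thm:flow}
Let $(V,E)$ be a digraph and $w:E\to(0,\infty)$. One can assign reals $x_C\ge0$ to the directed cycles $C$ so that $w(e)=\sum_{C\ni e}x_C$ for all $e$ if and only if, for every $X\subseteq V$, the edges entering $X$ and the edges leaving $X$ have the same weight.
\end{thm}

Such decompositions occur in the theory of Markov chains. Gabrielli and Valente \cite{GV} treated translation-invariant weights on $\mathbb Z^d$. Bertini, Faggionato and Gabrielli \cite{BFG} gave a sufficient condition for countable digraphs, namely zero divergence together with zero flux towards infinity.

Two finite theorems suggest going beyond Theorem~\ref{thm:main}. Ford and Fulkerson \cite{FF} gave a cut condition for partitioning a finite \emph{mixed} graph, which has both directed and undirected edges, into cycles that follow the directed edges forwards. Kotzig \cite{Kotzig} gave a degree condition for partitioning a finite graph with any number of edge colours into \emph{properly coloured} closed trails, in which cyclically consecutive edges differ in colour. Neither theorem has an infinite version of the above kind.

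\begin{thm}\label{thm:no}
Each of the following classes is complete analytic:
\begin{enumerate}
\item[\rm(a)] the countable mixed graphs that can be partitioned into cycles;
\item[\rm(b)] the countable graphs with three edge colours that can be partitioned into properly coloured closed trails.
\end{enumerate}
\end{thm}

For countable graphs, conditions like those of Theorems~\ref{thm:NW}--\ref{thm:main} say that every vertex set, or every function on the vertices, passes a Borel test. Every such condition defines a coanalytic class, and a complete analytic class is not coanalytic. Hence two is the largest number of colours for which such a condition exists. Theorem~\ref{thm:no} leaves room for obstructions that involve well-orderings, and we do not give a characterization of that sort.

The framework of the proof of Theorem~\ref{thm:group} is the chain of elementary submodels used in \cite{Soukup,Joo,BJ}. The difficult step in this method is to show that the part outside a submodel inherits the hypothesis. We do this by exchanging finite sets of equal sum, much as circuit elimination is used in the proof of the Komj\'ath--Milner--Polat theorem in \cite{BJ}. Cuts enter only afterwards, through the blossom argument of Gallai \cite{Gallai} and Tutte \cite{Tutte}.

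\section{Notation}

Loops and parallel edges are allowed, and all trails and cycles are finite. For $X\subseteq V$ we write $\bm{B[X]}$ for the induced subgraph and $\bm{\cut(X)}$ for the set of edges with exactly one end in $X$. In a digraph, $\cut(X)$ splits into the set $\bm{\inn(X)}$ of entering edges and the set $\bm{\out(X)}$ of leaving edges. An \textbf{odd cut} is a finite cut of odd size. Deleting an edge set $F$ from $B$ gives $\bm{B-F}$.

A trail specifies for each of its edges, loops included, which half is passed first. It \textbf{starts} and \textbf{ends} with the signs of its first and last half-edge. The reverse $\bm{P^{-1}}$ of a directed trail $P$ is directed. A \textbf{closed directed trail} is a nonempty directed trail that starts and ends at the same vertex with opposite signs. In a digraph its edge set is a disjoint union of directed cycles.

If $e$ has sign $s$ at $u$ and sign $t$ at $v$, then $\bm{\partial e}:=su+tv$ in the free abelian group on $V$. For finite $F\subseteq E$ let $\partial F:=\sum_{e\in F}\partial e$. At every vertex, pair up as many half-edges of $F$ of opposite signs as possible. This partitions $F$ into closed directed trails and open directed trails, and the open ones have exactly $|(\partial F)(v)|$ ends at $v$, all of the same sign. In particular, $\partial F=0$ if and only if $F$ is a disjoint union of closed directed trails.

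An $f$-piece $K$ is either a single edge with no end in $f^{-1}(0)$, or the set of all edges incident with a component $C$ of $B[f^{-1}(0)]$. In the second case the vertices of $C$ are the \textbf{inner vertices} of $K$. The number $i(K)+o(K)$ is $2$ in the first case and $|\cut(C)|$ in the second. Therefore
\begin{equation}\label{eq:parity}
\text{if there is no odd cut, then $i(K)+o(K)$ is even or infinite.}
\end{equation}
We denote the two sides of \eqref{eq:main} by $\bm{\din_B(f)}$ and $\bm{\dout_B(f)}$. We call $B$ \textbf{balanced} if it has no odd cut and $\din_B(f)=\dout_B(f)$ for every potential $f$.

In the setting of Theorem~\ref{thm:group}, let $\bm{g(F)}:=\sum_{e\in F}g_e$ for finite $F$. A \textbf{zero-sum set} is a finite $F$ with $g(F)=0$. For an infinite cardinal $\kappa$, an element $a\in A$ is \textbf{$\bm\kappa$-abundant} in $E$ if for every $W\subseteq E$ with $|W|\le\kappa$ there is a finite $F\subseteq E\setminus W$ with $g(F)=a$. The element $0$ is $\kappa$-abundant, and a sum of finitely many $\kappa$-abundant elements is $\kappa$-abundant. For $a\neq0$ and uncountable $\lambda$, transfinite recursion shows that there are $\lambda$ disjoint finite sets of sum $a$ if and only if $a$ is $\kappa$-abundant for all infinite $\kappa<\lambda$. Thus (ii) is equivalent to
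\begin{enumerate}
\item[(ii$'$)] for every infinite $\kappa$, if $a$ is $\kappa$-abundant, then so is $-a$.
\end{enumerate}

\section{Elementary submodels and basic facts}

Fix a regular cardinal $\Theta$ that is large compared with all objects under discussion. By a \textbf{model} we mean an elementary submodel $M$ of $(H(\Theta),\in)$ with $|M|\subseteq M$. The following facts are standard; see \cite{Soukup}, \cite[Sections 3 and 4]{Joo} or \cite[Section 2]{BJ}.

\begin{prop}\label{prop:models}
Every finite subset of a model $M$ is an element of $M$. If $X\in M$ and $|X|\le|M|$, then $X\subseteq M$. For every $x\in H(\Theta)$ and uncountable cardinal $\lambda<\Theta$ there is a continuous increasing sequence $\langle M_\alpha:\alpha<\lambda\rangle$ of models with $x\in M_0$, $|M_\alpha|=|\alpha|+\aleph_0$ and $\alpha,M_\alpha\in M_{\alpha+1}$. Its union is a model of size $\lambda$.
\end{prop}

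The next observation is the group form of \cite[Proposition 5]{Joo}. The same argument appears in \cite[Section 2]{BJ}.

\begin{prop}\label{prop:abundant}
Let $M$ be a model containing $E$, $g$ and the group $A$ as elements. If $F\subseteq E\setminus M$ is finite and $g(F)\in M$, then $g(F)$ is $|M|$-abundant in $E$.
\end{prop}

\begin{proof}
We may assume that $a:=g(F)\ne0$. By elementarity there is a maximal family $\mathcal F$ of pairwise disjoint finite subsets of $E$ of sum $a$ with $\mathcal F\in M$. If $|\mathcal F|\le|M|$, then $\bigcup\mathcal F\subseteq M$ by Proposition~\ref{prop:models}, and $F$ could be added to $\mathcal F$. So $|\mathcal F|>|M|$, and every set of size at most $|M|$ misses some member of $\mathcal F$.
\end{proof}

We also need two facts about a bidirected graph $B=(V,E)$.

\begin{prop}\label{prop:delete}
For every potential $f$ and every $F\subseteq E$,
\[ \din_{B-F}(f)\le\din_B(f)\le\din_{B-F}(f)+|F|, \]
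and the same holds for $\dout$.
\end{prop}

\begin{proof}
The pieces of $B$ that avoid $F$ are pieces of $B-F$. If a piece $K$ meets $F$, then $K\setminus F$ is a union of pieces $K_j$ of $B-F$, and each $K_j$ has an inner vertex incident with an edge of $K\cap F$. So the number of the $K_j$ is at most the number of half-edges of $K\cap F$ at vertices of $f^{-1}(0)$. These half-edges are not ingoing, and $i(K_j)\le2\half{i(K_j)}+1$. Hence
\[ 2\sum_j\half{i(K_j)}\le i(K)\le2\sum_j\half{i(K_j)}+2|K\cap F|. \]
Halve, round down and sum over $K$. For $\dout$, replace $f$ by $-f$.
\end{proof}

For finite graphs, the second fact is a form of the classical description of the vertices reachable by alternating trails \cite{Gallai,Tutte}. See \cite{BPS} for edge-coloured graphs and \cite{ABJRT} for bidirected graphs. We give a proof that does not use finiteness.

\begin{prop}\label{prop:barrier}
Let $u,v\in V$ and $s,t\in\{\pm1\}$ with $su+tv\ne0$. Suppose that no directed trail starts at $v$ with sign $-t$ and ends at $u$ with sign $-s$. Then there is a potential $f$ such that
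\begin{enumerate}
\item[\rm(a)] $o(K)\le1$ for every $f$-piece $K$;
\item[\rm(b)] $f(u)\in\{0,s\}$, $f(v)\in\{0,t\}$, and $o(K)=0$ if $u$ or $v$ is an inner vertex of $K$;
\item[\rm(c)] no component of $B[f^{-1}(0)]$ contains both $u$ and $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Add a new vertex $r$ and an edge $rv$ with sign $-1$ at $r$ and sign $t$ at $v$. We work in the enlarged graph. An \emph{$r$-trail} is a nonempty directed trail starting at $r$. For $w\in V$, let $S(w)$ be the set of signs with which $r$-trails end at $w$, and put $S(r):=\{1\}$. Let $f(w)$ be the sum of the elements of $S(w)$. So $f(w)=0$ means that $w$ is \emph{unreached} ($S(w)=\emptyset$) or \emph{double} ($S(w)=\{\pm1\}$). We have $t\in S(v)$, and $-s\notin S(u)$ by assumption. Thus $f(v)=t$ or $v$ is double, and $f(u)=s$ or $u$ is unreached. Two observations will be used repeatedly.
\begin{enumerate}
\item[(R1)] At a vertex $w$ with $f(w)\neq0$, an $r$-trail can arrive only by an ingoing half-edge and leave only by an outgoing one.
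\item[(R2)] An edge that has an outgoing half-edge or a double end lies on an $r$-trail. In particular it has no unreached end.
\end{enumerate}
The first is immediate from the definition of $f$. The second is clear for the edge $rv$. Any other such edge has a half-edge $h$ at some $w\in V$ with $-\sigma(h)\in S(w)$, and an $r$-trail witnessing this either contains the edge or can be continued by it.

By (R2), a component of $B[f^{-1}(0)]$ consists only of unreached vertices or only of double vertices, which gives (c). In the unreached case its piece has no outgoing half-edge. By (R1) and (R2), no edge has two outgoing half-edges. It remains to show that the piece of a component $C$ of double vertices has exactly one outgoing half-edge. If $v\in C$, then this is the half-edge at $r$, which does not belong to $B$, so (a) and (b) follow.

Fix an $r$-trail $P$ that ends at its first visit to $C$. Let $b\in C$ be its last vertex and $e$ its last edge. The other end of $e$ has nonzero potential, so by (R1)
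\begin{equation}\label{eq:oneway}
\text{no $r$-trail traverses $e$ away from $b$.}
\end{equation}
Call a set $Y$ with $b\in Y\subseteq C$ a \emph{blossom} if for every $w\in Y$ and every sign $\varepsilon$ some $r$-trail $PR$ ends at $w$ with sign $\varepsilon$, where $R$ is a possibly empty trail in $B[Y]$. For a blossom $Y$,
\begin{equation}\label{eq:entry}
\text{every $r$-trail that meets $Y$ enters it for the first time through $e$.}
\end{equation}
Indeed, suppose that an $r$-trail $Q$ ends at its first visit to $Y$, at $z$ with sign $\varepsilon$, and that its last edge is not $e$. Then $Q$ uses neither $e$ nor an edge of $B[Y]$. Choose $PR$ as above ending at $z$ with sign $-\varepsilon$. Then $Q(eR)^{-1}$ contradicts \eqref{eq:oneway}.

We show that a blossom exists. Let $\varepsilon$ be the sign of $e$ at $b$, and let $Q$ be an $r$-trail ending at $b$ with sign $-\varepsilon$. By \eqref{eq:oneway}, $Q$ cannot be continued by $e$, so it contains $e$, traversed towards $b$. Write $Q=Q_0L$, where $Q_0$ ends with $e$. The trail $L$ starts and ends at $b$ with sign $-\varepsilon$. Hence $Q_0L$ and $Q_0L^{-1}$ are both $r$-trails, all vertices of $L$ are double, and $V(L)\subseteq C$. It follows that $L$ shares no edge with $P$, and $PL$ and $PL^{-1}$ show that $V(L)$ is a blossom.

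The union $Y$ of all blossoms is a blossom. Suppose that $Y\neq C$. Take an edge $d$ joining some $x\in Y$ to some $y\in C\setminus Y$, and let $\varepsilon$ be its sign at $y$. Every $r$-trail that ends at $y$ with sign $-\varepsilon$ meets $Y$, since otherwise continuing it by $d$ would contradict \eqref{eq:entry}. Take such a trail, and let $Q$ be its final segment from its last visit to $Y$. Only the first edge of $Q$ has an end in $Y$, and by \eqref{eq:oneway} this edge is not $e$.

The trail $Q$ shares no edge with $P$. Otherwise follow $P$ up to and including its first edge that lies on $Q$. This edge is not $e$, so we have not met $Y$ yet. Continue along $Q$ or $Q^{-1}$, whichever traverses that edge in the same direction. In the first case we get an $r$-trail that avoids $Y$ and ends at $y$ with sign $-\varepsilon$. In the second we get one that violates \eqref{eq:entry}. Both are impossible.

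If $d$ is not on $Q$, consider the directed trails $Qd$ and $(Qd)^{-1}$. If $d$ is on $Q$, then $Q=dL$, where $L$ starts and ends at $y$ with sign $-\varepsilon$, and we consider $dL$ and $dL^{-1}$. In either case the two trails start in $Y$ and use no edge of $P$ or of $B[Y]$, so each can be appended to a suitable $PR$. Together they reach every vertex of $V(Q)\setminus Y$ with both signs. Therefore $V(Q)\subseteq C$, and $Y\cup V(Q)$ is a blossom containing $y$. This contradiction shows that $C$ itself is a blossom.

Now let $e'\ne e$ be any edge of $\cut(C)$. It is not on $P$, so some $r$-trail $PRe'$ traverses it away from $C$. By (R1), its half-edge outside $C$ is ingoing. Thus $e$ carries the only outgoing half-edge of the piece.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Suppose that $E$ is partitioned into zero-sum sets. For $F\subseteq E$, let $\overline F$ be the union of the classes that meet $F$. If $F$ is finite, then $\overline F$ is a zero-sum set, which gives (i). Let $a$ be $\kappa$-abundant and $|W|\le\kappa$. Since $|\overline W|\le\kappa$, there is a finite $F\subseteq E\setminus\overline W$ of sum $a$. Then $\overline F\setminus F$ has sum $-a$ and avoids $W$. This gives (ii$'$).

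For the converse, call a set of indices \emph{good} if the corresponding subfamily satisfies (i) and (ii$'$). We use induction on $|E|$. If $E$ is countable and good, then by (i) it is the union of an increasing sequence $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$ of zero-sum sets. The nonempty differences $Z_{n+1}\setminus Z_n$ form the partition. For uncountable $E$ we need the following lemma.

\begin{lem}\label{lem:split}
If $E$ is good and $M$ is a model with $E,g,A\in M$, then $E\cap M$ and $E\setminus M$ are good.
\end{lem}

The lemma completes the induction. Take the sequence $\langle M_\alpha:\alpha<\lambda\rangle$ of Proposition~\ref{prop:models} for $\lambda:=|E|$ and $x:=(E,g,A)$. Its union includes $E$, so the sets $E\cap M_0$ and $(E\setminus M_\alpha)\cap M_{\alpha+1}$ for $\alpha<\lambda$ partition $E$. They have size less than $\lambda$. They are good, because $E\setminus M_\alpha$ is good and is an element of $M_{\alpha+1}$. By the induction hypothesis each of them can be partitioned into zero-sum sets.

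\begin{proof}[Proof of Lemma~\ref{lem:split}]
We begin with $E\cap M$. A finite $F\subseteq E\cap M$ is an element of $M$. By elementarity it is contained in a zero-sum set $Z\subseteq E$ with $Z\in M$, and then $Z\subseteq M$. This proves (i). Let $a\ne0$ be $\kappa$-abundant in $E\cap M$. Then $a\in M$ and $\kappa<|M|$, so $\kappa\in M$. As $E$ is good, there is a family of $\kappa^+$ disjoint finite subsets of $E$ of sum $-a$. By elementarity we can choose this family in $M$. Since $\kappa^+\le|M|$, all its members are subsets of $M$. This proves (ii$'$).

For $E\setminus M$ we use the following exchange property.
\begin{quote}
If $Z\subseteq E$ is a zero-sum set and $|W|\le|M|$, then there is a finite $Z'\subseteq E\setminus(M\cup Z\cup W)$ with $g(Z')=g(Z\cap M)$.
\end{quote}
Indeed, $g(Z\setminus M)=-g(Z\cap M)\in M$. By Proposition~\ref{prop:abundant} this element is $|M|$-abundant in $E$, and by (ii$'$) so is $g(Z\cap M)$.

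To prove (i), extend a finite $F\subseteq E\setminus M$ to a zero-sum set $Z\subseteq E$. Then $(Z\setminus M)\cup Z'$ is a zero-sum subset of $E\setminus M$ that contains $F$.

To prove (ii$'$), let $a$ be $\kappa$-abundant in $E\setminus M$ and let $|W|\le\kappa$. Then $-a$ is $\kappa$-abundant in $E$. If $\kappa\ge|M|$, this already gives a set of sum $-a$ that avoids $M\cup W$. Let $\kappa<|M|$. Choose a finite $T\subseteq E\setminus W$ of sum $-a$, and then a finite $F\subseteq E\setminus(M\cup T)$ of sum $a$. The zero-sum set $Z:=T\cup F$ satisfies $Z\cap M=T\cap M$. The exchange property gives $Z'$ such that $(T\setminus M)\cup Z'$ has sum $-a$ and avoids $M\cup W$.
\end{proof}
This finishes the proof of Theorem~\ref{thm:group}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the edges of $B$ are partitioned into closed directed trails. Each trail meets each cut in an even number of edges, so there is no odd cut. Given $f$, split the trails at all their visits to vertices of nonzero potential, ignoring the trails with no such visit. Each resulting segment lies in one piece, and the ends of the segments are exactly the ingoing and outgoing half-edges. Let $a_K$, $b_K$ and $c_K$ count the segments in $K$ with two ingoing ends, two outgoing ends, and one end of each type. Every visit produces one end of each type. So each trail has equally many segments of the first two kinds, and $\sum_Ka_K=\sum_Kb_K$. Since
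\[ \half{i(K)}=a_K+\half{c_K}\quad\text{and}\quad\half{o(K)}=b_K+\half{c_K}, \]
equation \eqref{eq:main} follows.

Conversely, let $B$ be balanced. It is enough to check (i) and (ii$'$) for the family $(\partial e:e\in E)$. Condition (i) follows by finitely many applications of the next two claims.

\begin{claim}
Every edge $e$ of a balanced bidirected graph $B$ lies on a closed directed trail.
\end{claim}

\begin{proof}
Suppose not, and let $e$ have sign $s$ at $u$ and sign $t$ at $v$. Then $su+tv\neq0$, since otherwise $e$ is itself a closed directed trail. So Proposition~\ref{prop:barrier} applies to $B-e$ and gives a potential $f$. The piece $K$ of $B$ that contains $e$ consists of $e$ and those pieces of $B-e$ that have $u$ or $v$ as an inner vertex. By (b) we have $o(K)=0$, and then by (a) we have $\dout_B(f)=0$. Hence $\din_B(f)=0$, and \eqref{eq:parity} forces $i(K)=0$. So all ends of edges of $K$ have potential $0$, including $u$ and $v$. By (c), the component of $(B-e)[f^{-1}(0)]$ that contains $v$ has the cut $\{e\}$ in $B$. This is an odd cut, a contradiction.
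\end{proof}

\begin{claim}
If $B$ is balanced and $Z$ is the edge set of a closed directed trail, then $B-Z$ is balanced.
\end{claim}

\begin{proof}
There is no odd cut in $B-Z$, because $Z$ is finite and meets every cut evenly. Let $f$ be a potential. If $\din_B(f)=\dout_B(f)$ is infinite, then deleting $Z$ changes neither value, by Proposition~\ref{prop:delete}. Otherwise both values are finite in $B$ and in $B-Z$. In both graphs, $i(K)$ and $o(K)$ are then finite and of the same parity for every piece, and they are equal for all but finitely many pieces. Thus
\[ 2\bigl(\din(f)-\dout(f)\bigr)=\sum_K\bigl(i(K)-o(K)\bigr) \]
in both graphs. The right side is the same for $B$ and $B-Z$, since $Z$ has equally many ingoing and outgoing half-edges.
\end{proof}

It remains to check (ii$'$). Let $a\ne0$ be $\kappa$-abundant, and take $\kappa^+$ disjoint finite edge sets $F$ with $\partial F=a$. Partition each of them into trails as in Section~2. Its open trails express $a$ as a sum of $\frac12\sum_v|a(v)|$ nonzero terms $su+tv$, with $u$ and $v$ in the support of $a$. There are only finitely many such expressions, so one of them occurs $\kappa^+$ times. It suffices to show that $-(su+tv)$ is $\kappa$-abundant for each term of this expression. For such a term there are $\kappa^+$ edge-disjoint directed trails that start at $u$ with sign $s$ and end at $v$ with sign $t$.

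Suppose that $-(su+tv)$ is not $\kappa$-abundant. Then for some $W\subseteq E$ with $|W|\le\kappa$, Proposition~\ref{prop:barrier} applies to $B':=B-W$. It gives a potential $f$ with $\dout_{B'}(f)=0$. Of our trails, $\kappa^+$ lie in $B'$. We show that $\din_{B'}(f)\ge\kappa^+$.

If $f(u)=0$, then by (c) each of these trails leaves the component of $B'[f^{-1}(0)]$ that contains $u$. The piece $K$ of this component has $o(K)=0$, so $i(K)\ge\kappa^+$. The case $f(v)=0$ is the same. Otherwise $f(u)=s$ and $f(v)=t$, so each trail starts and ends with an ingoing half-edge. Split it at the vertices of nonzero potential. If there are $k$ segments, then $k+1$ of their ends are ingoing, so some segment has two ingoing ends. We obtain $\kappa^+$ edge-disjoint segments of this kind, each inside one piece, and again $\din_{B'}(f)\ge\kappa^+$.

Proposition~\ref{prop:delete} now gives $\dout_B(f)\le\kappa<\din_B(f)$, although $B$ is balanced. So (ii$'$) holds, and Theorem~\ref{thm:group} provides the partition.
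\end{proof}

\section{Consequences}\label{sec:cons}

We first check that the earlier theorems are special cases. Only the sufficiency of their conditions needs an argument.

\paragraph{Graphs.}
Let $G=(V,E)$ have no odd cut, and put $\lambda:=|V|+|E|+\aleph_0$. Sign the half-edges arbitrarily. At every vertex add $\lambda$ loops with both signs $+1$ and $\lambda$ loops with both signs $-1$. Both sides of \eqref{eq:main} are $0$ if $f$ is identically $0$, and $\lambda$ otherwise. Apply Theorem~\ref{thm:main}, drop the new loops and split the trails into cycles. This gives Theorem~\ref{thm:NW}.

\paragraph{Digraphs.}
Suppose that $|\inn(X)|=|\out(X)|$ for all $X$. There is no odd cut. We show that $\din(f)\le\dout(f)$ for every $f$. Applying this also to $-f$ gives \eqref{eq:main}, and hence Theorem~\ref{thm:Joo}.

Consider a piece $K$ with inner vertex set $C\neq\emptyset$ and $o(K)=1$. Let its outgoing half-edge be at a vertex of potential $s$, and let $i_{\pm1}$ count its ingoing half-edges at vertices of potential $\pm1$. The equation $|\inn(C)|=|\out(C)|$ reads $i_s=i_{-s}+1$, so $\half{i(K)}=i_{-s}$. Change $f$ to $s$ on $C$. Then $K$ falls into single edges, of which $i_{-s}$ have two ingoing halves and none has two outgoing halves. So $\din(f)$ and $\dout(f)$ do not change. Make this change for all such $K$ at once.

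Now the pieces with $o(K)=1$ are exactly the single edges whose ends have the same nonzero potential, and they contribute to neither side of \eqref{eq:main}. Put $X:=f^{-1}(1)$ and $Y:=f^{-1}(\{0,1\})$. Summing over the other pieces,
\[ \sum_K i(K)=|\inn(X)|+|\inn(Y)|=|\out(X)|+|\out(Y)|=\sum_K o(K). \]
If this number is finite, then $\din(f)=\dout(f)$ by \eqref{eq:parity}. If it is infinite, then it is at least $\din(f)$, and it equals $\dout(f)$ because no $o(K)$ in the sum is $1$.

\paragraph{Oriented matroids.}
Consider a finitary binary oriented matroid on $E$, and view its signed circuits and cocircuits as $\{0,\pm1\}$-vectors. We use three facts from \cite[Sections 2 and 5]{BJ}. Signed circuits are orthogonal to signed cocircuits. The signed cocircuits of a deletion minor are restrictions of signed cocircuits. Every element lies in a positive circuit or in a positive cocircuit (the Farkas lemma).

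Let $g_e:=(D(e))_D$, where $D$ runs over the signed cocircuits. Positive circuits are zero-sum sets. By the Farkas lemma for restrictions, every nonempty zero-sum set includes a positive circuit, and so it is a disjoint union of positive circuits. Assume that every $D$ has equally many positive and negative entries. We verify the conditions of Theorem~\ref{thm:group}.

Let $Z$ be a zero-sum set and $e\notin Z$. If no positive circuit through $e$ avoids $Z$, then some $D$ has $D(e)=1$ and all its negative entries in $Z$. As $D$ sums to $0$ on $Z$, it has more positive than negative entries, a contradiction. This gives (i).

For (ii$'$), let $a=g(F)$ be $\kappa$-abundant and $|W|\le\kappa$. We may assume $F\subseteq W$. Choose a zero-sum set $Z\subseteq F\cup(E\setminus W)$ with $Z\cap F$ maximal. If $F\subseteq Z$, then $Z\setminus F$ has sum $-a$ and avoids $W$. Suppose that $e\in F\setminus Z$. Delete $(W\setminus F)\cup(Z\cap F)$ and reverse the elements of $Z\setminus F$. A positive circuit $C$ through $e$ in the result would make $Z\triangle C$ a better choice than $Z$. So the original matroid has a signed cocircuit $D$ with $D(e)=1$ that is nonpositive on $Z\setminus F$, and nonnegative on $F\setminus Z$ and outside $W\cup Z$. Its sum on $Z\cap F$ is nonnegative, so its sum on $F$ is positive. Hence every set of sum $a$ contains a positive entry of $D$. Thus $D$ has more than $\kappa$ positive entries and at most $\kappa$ negative ones, a contradiction.

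\medskip
We turn to real weights. A \textbf{circulation} is a finitely supported $x:E\to[0,\infty)$ with $\sum_ex(e)\partial e=0$. It is a finite nonnegative combination of directed cycles. Hoffman's theorem (see \cite[Chapter II]{FF}) says that, in a finite digraph with integer bounds $0\le l\le c$, an integer circulation $x$ with $l\le x\le c$ exists if and only if $l(\inn(X))\le c(\out(X))$ for all $X$.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Suppose that the numbers $x_C$ exist. The sums of $w$ over $\inn(X)$ and $\out(X)$ then agree in $[0,\infty]$. Every edge lies on at least one and at most countably many cycles with $x_C>0$. So if the sums diverge, both edge sets have the same cardinality as the set of such cycles that meet $\cut(X)$.

For the converse, write $w(e)=\sum_{n\ge n_e}m_{e,n}2^{-n}$ with positive integers $m_{e,n}$. To do so, choose $n_e\in\mathbb N$ with $2^{1-n_e}\le w(e)$, start with all $m_{e,n}=1$, and expand the remainder in binary. Replace $e$ by $m_{e,n}$ \emph{portions} of size $2^{-n}$ for each $n\ge n_e$, and give each of them the value $2^{-n}\partial e\in\mathbb Q^V$. A zero-sum set of portions adds up to a circulation, so it suffices to check (i) and (ii$'$).

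Every finite set of portions is contained in a set $F$ of the following form: all portions of size at least $2^{-N}$ of the edges in some finite set. Let $l(e)<w(e)$ be the total size of the portions of $e$ in $F$. The sizes of the remaining portions of $e$ run through all powers of $1/2$ from some point on. So every dyadic rational in $[0,w(e)-l(e))$ is the total size of finitely many of them. For (i) it is therefore enough to find a dyadic circulation $x$ with $l\le x<w$ on every edge.

Suppose that there is none. For each finitely supported dyadic $c$ with $l\le c<w$, Hoffman's theorem, after scaling, shows that
\[ \{X\subseteq V: l(\inn(X))>c(\out(X))\} \]
is nonempty. These sets are closed in $2^V$ and decrease as $c$ increases, so by compactness some $X$ belongs to all of them. Then $\inn(X)\neq\emptyset$, and taking the supremum over $c$ gives $w(\out(X))\le l(\inn(X))<w(\inn(X))$, a contradiction.

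For (ii$'$), let $a\ne0$ be $\kappa$-abundant. Each edge has countably many portions, so there are $\kappa^+$ finite sets of sum $a$ whose underlying edge sets are disjoint. Each adds up to a combination, with positive dyadic coefficients, of directed cycles and of directed paths with ends in the support of $a$. Its paths give an expression $a=\sum_jc_j(v_j-u_j)$. There are countably many such expressions, so one occurs $\kappa^+$ times. For each of its terms there are $\kappa^+$ edge-disjoint paths from $u_j$ to $v_j$, where paths follow the edges forwards.

If some set of at most $\kappa$ edges met all paths from $v_j$ to $u_j$, then the set $X$ of vertices reachable from $v_j$ without these edges would satisfy $w(\out(X))\le\kappa<w(\inn(X))$. So there are $\kappa^+$ edge-disjoint paths from $v_j$ to $u_j$. For all large $n$, there are $\kappa^+$ of them that use only edges with $n_e\le n$. Hence $2^{-n}(u_j-v_j)$ is $\kappa$-abundant, and $-a$ is a finite sum of such elements.
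\end{proof}

\section{Mixed graphs and three colours}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
We code countable graphs as points of a Polish space by using natural numbers as vertices and edges. Both classes are analytic, since a partition can be coded by a real. The set of trees $T\subseteq\mathbb N^{<\mathbb N}$ with an infinite branch is complete analytic \cite[Theorem 27.1]{Kechris}. In each case we assign to every nonempty tree $T$ a graph $G_T$ that has the required partition if and only if $T$ has an infinite branch. The graph $G_T$ is a subgraph of the graph assigned to the full tree, and the presence of any vertex or edge depends on a single node of $T$. So the assignment is continuous.

\medskip\noindent\emph{(a) Mixed graphs.}
By \emph{intervals} we mean the closed intervals in the usual construction of the Cantor set, including $[0,1]$. By \emph{gaps} we mean the removed open intervals. Let $P$ be the set of their endpoints. The mixed graph $H$ has two terminals $a,b$, two vertices $p,p'$ for each $p\in P$, and the following edges:
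\begin{itemize}
\item for each interval or gap with endpoints $p,q$, a pair of oppositely directed edges between $p$ and $q$, and another such pair between $p'$ and $q'$;
\item for each $p\in P$, $\aleph_0$ directed edges from $p$ to $p'$;
\item the undirected edges $a0$ and $1b$, and an undirected edge $xy'$ for each gap $(x,y)$.
\end{itemize}
We say that $H$ is oriented \emph{forwards} if the undirected edges are oriented as $a\to0$, $1\to b$ and $x\to y'$, and \emph{backwards} if all of them are oriented the other way.

To build $G_T$, start with a copy of $H$ labelled by the root of $T$, and add a directed edge from its terminal $b$ to its terminal $a$. Continue recursively. For each copy with label $\tau$, each $p\in P$ and each child $\rho$ of $\tau$ in $T$, attach $\aleph_0$ new copies with label $\rho$. Their terminals $a$ and $b$ are identified with the vertices $p'$ and $p$ of the old copy, respectively. We call them its children. By Theorem~\ref{thm:Joo}, $G_T$ can be partitioned into cycles if and only if it has an orientation with $|\inn(X)|=|\out(X)|$ for all $X$.

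Suppose that such an orientation is given. In any copy and for any gap $(x,y)$, let $X$ consist of the vertices $p,p'$ with $p\le x$ and everything attached to them later in the construction. Then $\cut(X)$ consists of $a0$, $xy'$ and finitely many opposite pairs, because only finitely many intervals contain the gap. So $a\to0$ holds exactly when $x\to y'$. Using all $p\in P$ instead, $a\to0$ holds exactly when $1\to b$. Thus every copy is oriented forwards or backwards, and the cut at the first terminal $a$ shows that the first copy is oriented forwards. A forward copy has a forward child, since otherwise its set $\{p':p\in P\}$ has entering edges but no leaving edge. The labels of a sequence of successive forward children form an infinite branch of $T$.

Conversely, fix an infinite branch. Orient a copy forwards if its label is on the branch, and backwards otherwise. For every copy and every $p$ there are infinitely many edge-disjoint directed paths from $p'$ to $p$. For a forward copy, these are the paths $a\to0\to1\to b$ in its forward children attached at $p$. For a backward copy, suppose first that $p$ is a left endpoint of an interval. Then there are infinitely many gaps $(x,y)$ for which $[p,x]$ is an interval, and they give the paths $p'\to x'\to y'\to x\to p$. If $p$ is a right endpoint, use the intervals $[y,p]$ and the paths $p'\to y'\to x\to y\to p$.

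Since $G_T$ is countable, and by passing to complements, it is enough to prove $|\inn(X)|=|\out(X)|$ when $\out(X)$ is finite. Let $\chi$ be the indicator function of $X$. The paths just found and the edges from $p$ to $p'$ show that $\chi(p)=\chi(p')$ in every copy. Fix a copy. Only finitely many opposite pairs lie in $\cut(X)$, so for some $n$ every interval or gap of length at most $3^{-n}$ has the same value of $\chi$ at its two endpoints. The intervals of length $3^{-n}$ and the gaps between them tile $[0,1]$. Hence
\[ \bigl(\chi(0)-\chi(a)\bigr)+\sum_{\text{gaps }(x,y)}\bigl(\chi(y')-\chi(x)\bigr)+\bigl(\chi(b)-\chi(1)\bigr)=\chi(b)-\chi(a), \]
where only finitely many terms are nonzero. The right side is $0$ for every copy except possibly the first, where it is cancelled by the edge from $b$ to $a$. So each copy, the first one taken with that edge, contributes equally to $\inn(X)$ and $\out(X)$. This proves (a).

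\medskip\noindent\emph{(b) Three colours.}
Let $T^*$ be the tree of all finite sequences $((n_0,k_0),\dots,(n_{j-1},k_{j-1}))$ of pairs of natural numbers with $(n_0,\dots,n_{j-1})\in T$. It has an infinite branch if and only if $T$ has one. The graph $G_T$ has vertex set $T^*$. The root has a red loop. Every other vertex has a green loop and is joined to its parent by two red and two blue edges.

Suppose that there is an infinite branch, and call a vertex \emph{live} if it lies on one. The root is live, and each live vertex has infinitely many live children. A \emph{detour} at a live vertex $x$ goes along a blue edge to a live child not chosen before, around its green loop, and back along the other blue edge. Each time we take a detour, we put the two red edges between $x$ and that child at the end of a queue. The first trail consists of the red loop and a detour at the root. At each later step we remove the first red pair from the queue. Its two ends are live, so we can form a properly coloured closed trail from this pair and one detour at each end. After $\omega$ steps, the loop and the four parent edges of every chosen child are covered exactly once. For every other non-root vertex these five edges are unused, and they form a red--green--blue trail and a red--blue trail.

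Now suppose that there is a partition but no infinite branch. Direct the red non-loop edges from even to odd levels, and the blue edges from odd to even levels. Call a vertex \emph{turning} if the two edges next to its loop on its trail have the same colour. A trail switches between following and opposing our directions exactly at the loops of turning vertices. So every trail contains an even number of these loops. The root is turning, and therefore some other vertex is turning too.

As there is no infinite branch, some turning vertex $v$ has no turning proper descendant, and $v$ is not the root. Let $X$ consist of $v$ and its descendants. The trail through the loop of $v$ must leave $X$. The four edges of $\cut(X)$ are paired by the two passages of the trails through $X$. One passage contains the loop of $v$, so its two cut edges are both in $\inn(X)$ or both in $\out(X)$. The other contains no loop of a turning vertex, so it has one cut edge of each kind. This contradicts $|\inn(X)|=|\out(X)|=2$ and proves (b).
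\end{proof}

\end{document}
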